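\documentclass{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{prop}[satz]{Proposition}
\newtheorem{kor}[satz]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\begin{document}
\title{Counting the Characters That Are Not Quasi Solvably Induced}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
K\"onig proved that a finite group is solvable if each of its irreducible characters has a multiple induced from a character with solvable image. We show that a non-solvable group $G$ has at least three characters without this property. In fact it has at least $ck/(\log k)^{13}$ of them, where $k$ is the class number of $G$ modulo its solvable radical. Moreover, if $G$ has $t$ non-abelian chief factors, then at least $2^{t+1}-2$ non-linear irreducible characters have no multiple induced from any proper subgroup. The first and last bounds are sharp, and the second is sharp up to the logarithmic factor. For perfect groups we exhibit such a character without using the classification of finite simple groups.
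\end{abstract}
\tableofcontents

\section{Introduction}
Let $G$ be a group\footnote{All groups, apart from algebraic groups, are finite, and all characters are complex.}. By Taketa's theorem (\cite{Is}, Chapter 5), $G$ is solvable if all its irreducible characters are induced from linear characters. We are concerned with versions of this theorem in which only a multiple of each character has to be induced.

\begin{defi}
A character $\chi\in\Irr(G)$ is \emph{QSI} (quasi solvably induced) if $m\chi=\varphi^G$ for some $m\ge1$, $U\le G$ and $\varphi\in\Irr(U)$ with $U/\ker\varphi$ solvable. It is \emph{strongly primitive} if no multiple of it is induced from a proper subgroup.

Let $n(G)$ be the number of $\chi\in\Irr(G)$ that are not QSI. Let $s(G)$ be the number of strongly primitive $\chi$ with $G/\ker\chi$ non-solvable. Thus $s(G)\le n(G)$.
\end{defi}

For non-solvable $G$, K\"onig \cite{Ko} proved $n(G)\ge1$, and the work of Le, Moori and Tong-Viet \cite{LMT} gives $s(G)\ge1$. Both proofs go through the list of finite simple groups. For ordinary induction ($m=1$), Qian and Yang \cite{QY} studied the non-solvable groups whose non-monomial, or non-linear primitive, characters have restricted degrees.

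Write $R(G)$ for the solvable radical of $G$ and $k(G)=|\Irr(G)|$. Our main result is:

\begin{satz}\label{main}
Let $G$ be non-solvable and put $k=k(G/R(G))$. Then
\begin{enumerate}
\item[(a)] $n(G)\ge3$;
\item[(b)] $n(G)\ge c\,k/(\log k)^{13}$, with an absolute constant $c>0$.
\end{enumerate}
\end{satz}

Part (a) is sharp, as $n(A_5)=3$. Part (b) is sharp up to the logarithmic factor, as $n(G)<k$ whenever $R(G)=1$. We do not know whether this factor can be removed. Baumeister, Mar\'oti and Tong-Viet (\cite{BMT}, Theorem 2.1) proved that
\begin{equation}\label{bmt}
\log|G:R(G)|\le C_\varepsilon(\log k)^{3+\varepsilon}\qquad\text{for every }\varepsilon>0 .
\end{equation}
By (b), a bound of the same form holds with $n(G)$ in place of $k$. In particular, the index of the solvable radical is bounded in terms of the number of non-QSI characters.

For strongly primitive characters we obtain an exact bound.

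\begin{satz}\label{chief}
If a chief series of $G$ has $t$ non-abelian factors, then $s(G)\ge2^{t+1}-2$. For every $t$ there is a group for which equality holds.
\end{satz}

Both theorems use the classification of finite simple groups. The next one does not. It shows that Taketa's idea of comparing degrees still works for $m>1$.

\begin{satz}\label{desc}
Let $U<G$, $\varphi\in\Irr(U)$ and $\varphi^G=m\chi$ with $\chi\in\Irr(G)$. Then $(1_U)^G$ has a non-trivial irreducible constituent of degree less than $\chi(1)$. Hence every non-trivial irreducible character of least degree is strongly primitive.
\end{satz}

For perfect groups $G\ne1$, and so for all non-abelian simple groups, this gives $s(G)\ge1$ in a few lines.

The motivation in \cite{Ko} comes from Artin $L$-functions. If Artin's holomorphy conjecture holds for solvable groups, then by induction of characters and Brauer's theorem it holds for every QSI character $\chi\ne1$ of a Galois group $G$. Theorem \ref{main} says how much this argument misses: at least three irreducible characters of every non-solvable $G$, and asymptotically at least $k^{1-o(1)}$.

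Below, $f\ll g$ means $f\le Cg$ with an absolute constant $C$. The letter $S$ denotes a non-abelian simple group, and $d(S)$ is the least degree of a non-trivial irreducible character of $S$.

\section{Reduction to finite simple groups}
We use some elementary facts (cf.\ \cite{Ko}, \cite{LMT}) without further comment. Every character $\varphi$ of $U\le G$ satisfies
\[\frac{|\varphi^G(g)|}{\varphi^G(1)}\le\frac{|g^G\cap U|}{|g^G|}.\]
If $\varphi$ and $\chi$ are irreducible and $\varphi^G=m\chi$, then $m\varphi(1)\le\chi(1)$, and hence $|G:U|\le\chi(1)^2$. Also $\ker\chi\le\ker\varphi$. So a character of a quotient of $G$ is QSI, or strongly primitive, if and only if its inflation is.

\begin{satz}[\cite{LMT}, Theorem 1.4 and Section 3]\label{lmt}
Every $S$ has a non-trivial strongly primitive character $\theta_S$ which extends to $\Aut(S)$. If $S$ is of Lie type, its Steinberg character is strongly primitive, except for $PSL_2(5)$, $PSL_2(7)$, $PSL_3(2)$ and $PSp_4(3)$, each taken in the characteristic shown.
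\end{satz}

If $S^u$ is a minimal normal subgroup of $G$, then $\theta_S\times\dots\times\theta_S$ extends to $G$ (\cite{BCLP}, Lemma 5). However, arbitrarily large simple groups can have only one non-trivial $\Aut(S)$-invariant irreducible character. So we have to work with orbits.

\begin{defi}
A character $1\ne\theta\in\Irr(S)$ is \emph{rigid} if no character induced from a proper subgroup of $S$ has all its irreducible constituents in the $\Aut(S)$-orbit of $\theta$.
\end{defi}

Rigid characters are strongly primitive, and $\theta_S$ is rigid. In Sections \ref{alt}--\ref{lie} we will prove:

\begin{prop}\label{simple}
The following hold for every $S$.
\begin{enumerate}
\item[(A)] $s(S)\ge3$.
\item[(B)] If $S<G\le\Aut(S)$ and $|G:S|=2$, then $n(G)\ge3$.
\item[(C)] The number of rigid characters of $S$ is $\gg k(S)/(\log|S|)^2$.
\end{enumerate}
\end{prop}

As $\theta_S$ is rigid, finitely many groups may be ignored in (C). In this section we deduce Theorems \ref{main} and \ref{chief} from the proposition. The case $\beta=1$ of the next lemma is in \cite{LMT}.

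\begin{lemma}\label{prod}
Let $N\trianglelefteq G$, and let $\theta\in\Irr(N)$ and $\beta\in\Irr(G/N)$ be strongly primitive. If $\widehat\theta$ is an extension of $\theta$ to $G$, then $\widehat\theta\beta$ is strongly primitive.
\end{lemma}
\begin{proof}
By Gallagher's theorem $\widehat\theta\beta$ is irreducible. Let $\varphi^G=m\widehat\theta\beta$ with $\varphi\in\Irr(U)$. By Mackey's formula $(\varphi_{U\cap N})^N$ is a multiple of $\theta$. So $N\le U$ and $\varphi$ lies over $\theta$. Gallagher's theorem gives $\varphi=\widehat\theta_U\gamma$ with $\gamma\in\Irr(U/N)$, and then $\gamma^G=m\beta$. Hence $U=G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chief}]
We may assume $t\ge1$. Put $a=|G:G'|$, and let $N\le G'$ be a minimal normal subgroup of $G$. Always $s(G)\ge s(G/N)$.

Suppose $N=S^u$. Then $\theta=\theta_S\times\dots\times\theta_S$ is strongly primitive, by repeated use of Lemma \ref{prod}. Multiply an extension of $\theta$ by the $a$ linear characters and by the characters counted in $s(G/N)$. The lemma gives
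\[s(G)+a\ge2\,(s(G/N)+a).\]
If $a\ge2$, we descend in this way to $G/G'$ and get $s(G)\ge(2^t-1)a\ge2^{t+1}-2$. If $a=1$, we descend to a simple quotient, and (A) gives $s(G)+1\ge4\cdot2^{t-1}$.

For the examples take $S=PSL_2(27)$. Here $\Out(S)$ is cyclic of order 6. The only $\Aut(S)$-invariant irreducible characters are $1$ and the Steinberg character $\theta_S$: the diagonal automorphism swaps the two characters of degree 13, and the field automorphism fixes none of degree 26 or 28.

Let $\Gamma=(S_3\times S_4)\cap A_7=(C_3\times A_4){:}2$. This group is abelian-by-supersolvable, hence monomial, and $|\Gamma:\Gamma'|=2$. The cosets of a cyclic subgroup of order 6 give an embedding $\Gamma\le\Out(S)\wr S_{12}$. In it, $\Gamma$ is transitive on the coordinates, and the stabilizer of a coordinate induces all of $\Out(S)$ there. Let $G_1$ be the preimage of $\Gamma$ in $\Aut(S)\wr S_{12}$, and let $G$ be the fibre product of $t$ copies of $G_1$ over $\Gamma$. Then $G$ has exactly $t$ non-abelian chief factors, the direct factors of $N=(S^{12})^t$.

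A primitive $\chi\in\Irr(G)$ lies over a $G$-invariant $\theta\in\Irr(N)$. On each copy of $S^{12}$, $\theta$ is $1$ or $\theta_S\times\dots\times\theta_S$. So there are $2^t$ choices for $\theta$, and each has an extension $\widehat\theta$ to $G$. Now $\chi=\widehat\theta\beta$, where $\beta\in\Irr(\Gamma)$ is primitive and therefore linear. Thus $G$ has at most $2^{t+1}$ primitive characters, and two of them are linear.
\end{proof}

For the QSI property, a single rigid component is already an obstruction.

\begin{lemma}\label{comp}
Let $N=S^u\trianglelefteq G$, and let $\chi\in\Irr(G)$ lie over $\theta=\theta_1\times\dots\times\theta_u$. If some $\theta_i$ is rigid, then $\chi$ is not QSI.
\end{lemma}
\begin{proof}
Suppose $m\chi=\varphi^G$ with $U/\ker\varphi$ solvable. Put $M=U\cap N$ and let $\alpha$ be an irreducible constituent of $\varphi_M$. Then $M/\ker\alpha$ is solvable. By Mackey's formula all irreducible constituents of $\alpha^N$ are $G$-conjugate to $\theta$. So the multiset of the $\Aut(S)$-orbits of the $u$ components is the same for all of them.

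Let $M_i\le S$ be the $i$-th projection of $M$, and let $I=\{i:M_i=S\}$. We claim that if a constituent $\eta$ of $\alpha^N$ has a rigid $i$-th component, then $i\in I$. Write $N=S\times N^*$ and $\eta=\eta_i\times\eta^*$ accordingly, and let
\[\alpha^{M_i\times N^*}=\sum_{\xi\in\Irr(N^*)}\beta_\xi\times\xi .\]
Then $\beta_{\eta^*}\ne0$. For each irreducible constituent $\zeta$ of $(\beta_{\eta^*})^S$, the character $\zeta\times\eta^*$ occurs in $\alpha^N$. So $\zeta$ lies in the orbit of $\eta_i$, and rigidity forces $M_i=S$, as claimed.

Let $D$ be the product of the factors with index in $I$. The projection of $M$ to $D$ is subdirect, so it is a direct product of copies of $S$. Its normal subgroup $M\cap D$ is therefore perfect, and lies in $\ker\alpha$. Thus $\alpha$ extends to a character of $MD$ that is trivial on $D$. Hence some constituent of $\alpha^N$ is trivial on $D$. By the claim it has no rigid component, whereas $\theta$ has one. This is a contradiction.
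\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) We may assume that all proper quotients of $G$ are solvable. Then $G$ has a minimal normal subgroup $N=S^u$ with $C_G(N)=1$. There are $k(G/N)$ irreducible characters over $\theta_S\times\dots\times\theta_S$, and by Lemma \ref{comp} none of them is QSI. So we may assume $|G:N|\le2$. If $u=2$, a third character lies over $\theta_S\times1$. If $u=1$, apply (A) or (B).

(b) We may assume $R(G)=1$. Let $S$ be a simple factor of a minimal normal subgroup $S^u$, and put $H=S\times C_G(S)$. Since $|\Out(S)|\ll\log|S|$, we have
\[j:=|G:H|\le u\,|\Out(S)|\ll\log|G|.\]
By (C), there are $\gg k(H)/(\log|G|)^2$ irreducible characters of $H$ whose first component is rigid. By Lemma \ref{comp}, no character of $G$ above one of these is QSI. Each $\chi\in\Irr(G)$ lies above at most $(\chi_H,\chi_H)\le j$ of them. Also $k(G)\le j\,k(H)$, since $\psi^G$ has at most $j$ constituents for $\psi\in\Irr(H)$. Hence $n(G)\gg k(G)/(\log|G|)^4$. Now apply (\ref{bmt}) with $\varepsilon=1/4$.
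\end{proof}

\section{Criteria for strong primitivity}
Let $\varphi\in\Irr(U)$, and let $r$ be the number of double cosets of $U$ in $G$. In Mackey's formula for $(\varphi^G,\varphi^G)$, the trivial double coset contributes 1, and each of the others contributes at most $\varphi(1)^2$. So
\begin{equation}\label{mackey}
(\varphi^G,\varphi^G)\le1+(r-1)\varphi(1)^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{desc}]
Write $(1_U)^G=1+\sum a_i\psi_i$ with distinct non-trivial $\psi_i\in\Irr(G)$. Put $a=\sum a_i\ge1$ and $f=\varphi(1)$. Then $r-1=\sum a_i^2\le a^2$, and (\ref{mackey}) gives $m^2\le1+a^2f^2<(af+1)^2$. As $m$ is an integer, $m\le af$. Therefore
\[\chi(1)=\frac{|G:U|\,f}{m}\ge\frac{|G:U|}{a}>\frac{\sum a_i\psi_i(1)}{\sum a_i}.\qedhere\]
\end{proof}

For (B) we need a variant of this argument.

\begin{lemma}\label{two}
Let $S<G\le\Aut(S)$ with $|G:S|=2$. Then no non-linear $\chi\in\Irr(G)$ of least degree is QSI.
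\end{lemma}
\begin{proof}
Suppose $m\chi=\varphi^G$ with $U/\ker\varphi$ solvable, and put $f=\varphi(1)$. Then $S\not\le U$, since otherwise $S\le\ker\chi$. If $US=G$, all non-trivial constituents of $(1_U)^G$ are non-linear, which contradicts Theorem \ref{desc}. So $U<S$.

Write $(1_U)^G=(1_S)^G+\sigma$, where $\sigma$ is a sum of $a$ non-linear irreducible characters. From $|G:U|>a\chi(1)$ we get $m\ge af+1$. By (\ref{mackey}), $m^2\le1+(1+(\sigma,\sigma))f^2$. If $\sigma$ had two different constituents, then $(\sigma,\sigma)\le a^2-2$, which is impossible. So $\sigma=a\psi$ with $\psi$ irreducible.

The character $\psi$ vanishes outside $S$, so $\psi_S=\xi+\xi'$ with $\xi\ne\xi'$ irreducible. It is integer-valued and takes a negative value, and $2+a\psi\ge0$ on $S$. Hence $a\le2$.

Suppose $a=2$. The character $(1_U)^S$ has a zero, so it is not $1+2\xi$ or $1+2\xi'$. Thus it equals $1+\xi+\xi'$. Now $\varphi^S$ is a combination of the two constituents of $\chi_S$, with multiplicities satisfying $m_1+m_2=m\ge2f+1$. So $m_1^2+m_2^2>1+2f^2$, contradicting (\ref{mackey}) for $S$.

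Hence $a=1$. Then $S$ is doubly transitive on the cosets of $U$, and its permutation character is not $\Aut(S)$-invariant. In the list of doubly transitive simple groups (\cite{Cam}, Theorem 5.3) this happens only for $(S,U)=(A_6,A_5)$ and $(M_{12},M_{11})$. In both cases $U$ is perfect. So $\varphi=1$ and $\chi=1$, a contradiction.
\end{proof}

\begin{kor}\label{critB}
Statement (B) holds for $S$ in each of the following cases:
\begin{enumerate}
\item[(i)] $S$ has at least two rigid characters;
\item[(ii)] $S$ has an $\Aut(S)$-invariant irreducible character $\theta$ that is not QSI, with $\theta(1)\ge2d(S)$.
\end{enumerate}
\end{kor}
\begin{proof}
In case (i), apply Lemma \ref{comp} to the two extensions of $\theta_S$ and to a character above another rigid character.

In case (ii), the two extensions of $\theta$ are not QSI, by Mackey's formula (\cite{Ko}, Lemma 2.3). A character of $G$ above one of degree $d(S)$ has degree at most $\theta(1)$. So some non-linear character of least degree is not an extension of $\theta$, and Lemma \ref{two} applies to it.
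\end{proof}

Our last criterion uses exceptional characters to determine the multiplicity $m$. Assume:
\begin{itemize}
\item[$(*)$] $P\ne1$ is a cyclic Sylow $\ell$-subgroup of $G$, with $\ell$ odd, and all $1\ne y\in P$ have the same abelian centralizer $T=P\times B$.
\end{itemize}
Put $W=N_G(P)/T$ and $X=T\setminus B$. Then $|W|$ divides $\ell-1$, and $W$ acts semiregularly on $\Irr(P)\setminus\{1\}$. Dade's formulas for blocks with cyclic defect group (\cite{Da}, Theorem 1 and Corollary 1.9) say the following in this situation:\footnote{The signs in these formulas do not depend on the order of the $\ell$-part of the element, because all non-trivial subgroups of $P$ have the same abelian centralizer.}
\begin{itemize}
\item[] On $X$, each irreducible character of $G$ either vanishes or agrees, up to sign, with the sum over one $W$-orbit in $\Irr(T)$.
\end{itemize}
Let $\theta\in\Irr(T)$ with $\theta_P\ne1$, and let $\epsilon=\pm1$. We say that $\chi$ has \emph{type} $(\epsilon,\theta)$ if $\chi=\epsilon\sum_{w\in W}\theta^w$ on $X$. A $W$-stable set $\mathcal O$ of such characters $\theta$ is called \emph{thin} if it contains none of the sets
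\[\{\mu\times\nu:\ \mu\in\Irr(P)\text{ faithful}\},\qquad\nu\in\Irr(B).\]

\begin{lemma}\label{cyc}
Assume $(*)$, let $\mathcal O$ be thin, and fix $\epsilon$. Let $\varphi\in\Irr(U)$ and $\varphi^G=\chi_1+\dots+\chi_m$, where $\chi_i\in\Irr(G)$ has type $(\epsilon,\theta_i)$ with $\theta_i\in\mathcal O$. Then, after replacing $U$ by a conjugate, $P\cap U\ne1$ and $m=|T:T\cap U|$.
\end{lemma}
\begin{proof}
A function on $T$ vanishes on $X$ if and only if its coefficient at $\mu\times\nu$ is independent of $\mu$. So each function on $X$ is a unique combination of characters $\theta$ with $\theta_P\ne1$. We call this its reduced expansion. The reduced expansion of $\epsilon\varphi^G$ is supported on $\mathcal O$, and its coefficients add up to $m|W|$.

In particular $\varphi^G$ does not vanish on $X$, so $\ell$ divides $|U|$. We may assume that $Q=P\cap U$ is a Sylow subgroup of $U$. Every non-trivial subgroup of $P$ has normalizer $N_G(P)$. Hence $U$ satisfies $(*)$, with $T_0=T\cap U$ and $W_0=N_U(P)/T_0$.

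If $x\in X$ and $x^g\in U$, then $g\in N_G(P)U$, by Sylow's theorem in $U$. So
\[\varphi^G(x)=\frac1{|N_U(P)|}\sum_{g\in N_G(P),\ x^g\in T_0}\varphi(x^g)\qquad(x\in X).\]
On $X\cap U$, the character $\varphi$ is up to sign the sum over the $W_0$-orbit $\Omega$ of some $\xi\in\Irr(T_0)$. The extension of $\xi$ to $T$ by zero is $\xi^T/|T:T_0|$. Therefore
\begin{equation}\label{exp}
\varphi^G=\pm\frac{|\Omega|}{|W_0|}\sum_{w\in W}(\xi^T)^w\qquad\text{on }X.
\end{equation}

Suppose $\xi_Q=1$. Then some $1\times\nu$ occurs on the right of (\ref{exp}), but no $\mu\times\nu$ with $\mu$ faithful does. So all these $\mu\times\nu$ occur in the reduced expansion, which contradicts thinness.

Hence $\xi_Q\ne1$. Then $|\Omega|=|W_0|$ and (\ref{exp}) is already reduced. Comparing the sums of the coefficients gives $m|W|=|W|\,|T:T_0|$.
\end{proof}

\section{Proof for the alternating groups}\label{alt}
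Let $n\ge7$; the groups $A_5$ and $A_6$ are treated as $PSL_2(5)$ and $PSL_2(9)$ in Section \ref{lie}. For a partition $\lambda$ of $n$, the constituents of $\chi^\lambda$ on $A_n$ form an orbit $\mathcal O_\lambda=\mathcal O_{\lambda'}$ under $\Aut(A_n)=S_n$. For a 3-cycle $x$, Frobenius' formula reads
\[\rho(\lambda):=\frac{\chi^\lambda(x)}{\chi^\lambda(1)}=\frac{3}{n(n-1)(n-2)}\Bigl(\sum_{(i,j)\in\lambda}(j-i)^2-\binom n2\Bigr).\]
Let $p(n)$ be the number of partitions of $n$.

\begin{lemma}
Let $\lambda\ne(n),(1^n)$ with $\rho(\lambda)\ne0$. Then the characters in $\mathcal O_\lambda$ are rigid, except possibly in the following cases:
\begin{enumerate}
\item $\lambda$ or $\lambda'$ is $(a+1,1^{a-1})$ with $n=2a$, or $(a+1,a^{a-1})$ with $n=a^2+1$;
\item $n$ is even, $|\rho(\lambda)|<1/4$, and $\lambda$ lies in a certain set of at most $4p(n/2)$ partitions.
\end{enumerate}
\end{lemma}
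\begin{proof}
If they are not rigid, there are $U<A_n$ and $\varphi\in\Irr(U)$ such that $\varphi^{S_n}$ involves only $\chi^\lambda$ and $\chi^{\lambda'}$. As $\rho(\lambda)\ne0$, the group $U$ contains a 3-cycle. By Jordan's theorem $U$ is not primitive. So $U\le H$, where $H=S_a\times S_b$, or $H=S_a\wr S_b$ with $a\ge3$ and $b\ge2$. Let $\psi$ be an irreducible constituent of $\varphi^H$. Then $\psi^{S_n}$ also involves only $\chi^\lambda$ and $\chi^{\lambda'}$.

Let $H=S_a\wr S_b$ with $b\ge3$, and let $x$ be a 3-cycle meeting three blocks. Since $a\ge3$, the image of the block system under $x$ determines $x$ among the 3-cycles. So $x$ is the only 3-cycle in $xH$. Hence the sum of all 3-cycles does not preserve the summand of the induced module that belongs to the coset $H$. But this sum acts as a scalar, because $\rho(\lambda)=\rho(\lambda')$. So this case does not occur.

Let $H=S_a\wr S_2$. Fewer than a quarter of the 3-cycles lie in $H$, so $|\rho(\lambda)|<1/4$. If $\psi$ is one of the $2p(a)$ extensions of characters $\chi^\alpha\times\chi^\alpha$, we are in case 2. Otherwise $\psi$ is induced from $S_a\times S_a$.

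So we may assume $H=S_a\times S_b$ and $\psi=\chi^\alpha\times\chi^\beta$, where $\alpha$ has $i$ parts and $\beta$ has $j$ parts. By the Littlewood--Richardson rule, $\psi^{S_n}$ has constituents labelled by
\[\alpha\cup\beta,\qquad(\alpha+(\beta_1))\cup(\beta_2,\beta_3,\dots),\qquad\alpha+\beta .\]
These have $i+j$, $i+j-1$ and $\max(i,j)$ parts. So one of $\alpha,\beta$ is a single row. By conjugation, one of them is a single column. Thus either one is a row and the other a column, or one is a single box. By Pieri's rule, the constituents form a conjugate pair only for a row and a column of equal length, or for a box and a square. This is case 1.
\end{proof}

For $(n-1,1)$, $(n-2,2)$ and $(n-2,1^2)$, the values of $\rho$ are
\[\frac{n-4}{n-1},\qquad\frac{n-6}{n},\qquad\frac{(n-4)(n-5)}{(n-1)(n-2)}.\]
They are non-zero, and at least $1/4$ if $n\ge8$. Case 1 is excluded because $\lambda_1>n/2+1$. So $A_n$ has three rigid characters, which proves (A) and (B).

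For (C), take a partition of $n-1$ that is not a square. It has two addable boxes with different values of $(j-i)^2$. So adding one of them gives a partition with $\rho\ne0$. Hence at least $(p(n-1)-1)/n$ partitions of $n$ have $\rho\ne0$. By the Hardy--Ramanujan formula, the exceptions in the lemma are negligible in comparison. As $k(A_n)\le2p(n)\ll p(n-1)$, there are $\gg k(A_n)/n$ rigid characters.

\section{Proof for the sporadic groups}
We include the Tits group $Ti$ here. Only (A) and (B) need proof. Character degrees and maximal subgroups are those of \cite{ATLAS}, \cite{Wi} and \cite{DLP}.

\begin{table}[h]
\caption{Exceptional characters of sporadic groups}\label{spor}
\centering
\begin{tabular}{|lrr|lrr|lrr|}
\hline
$S$&$\ell$&$\chi(1)$&$S$&$\ell$&$\chi(1)$&$S$&$\ell$&$\chi(1)$\\
\hline
$M_{11}$&11&16&$He$&17&1029&$J_4$&43&--\\
$M_{12}$&11&16&$Suz$&13&93555&$Ru$&29&--\\
$M_{22}$&7&45&$Co_3$&23&9625&$ON$&31&--\\
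$M_{23}$&23&770&$Co_2$&23&9625&$Fi_{24}'$&29&--\\
$M_{24}$&23&770&$Co_1$&23&673750&$HN$&19&--\\
$J_1$&19&120&$Fi_{22}$&13&138600&$Ly$&67&--\\
$J_3$&17&1215&$Fi_{23}$&23&850850&$Th$&31&--\\
$HS$&11&896&$Ti$&13&2048&$B$&47&--\\
$McL$&11&896&&&&$M$&71&--\\
\hline
\end{tabular}
\end{table}

Let $S\ne J_2$ and take $\ell$ from Table \ref{spor}. A Sylow $\ell$-subgroup has order $\ell$ and is self-centralizing, and $|W|<\ell-1$. So the principal $\ell$-block has at least two exceptional characters $\chi$. Each has a type $(\epsilon,\mu)$, and the $W$-orbit of $\mu$ is thin.

Suppose $m\chi$ is induced from a proper subgroup. Then $m=1$ by Lemma \ref{cyc}, and some maximal subgroup of order divisible by $\ell$ has index dividing $\chi(1)$. No such maximal subgroup exists. (For the groups marked with a dash, all these indices exceed every character degree.) So the exceptional characters are strongly primitive. Their degree is not $d(S)$, so Theorem \ref{desc} supplies a third character.

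The group $J_2$ has two characters of least degree 14. Its character of degree 36 is non-zero on the elements of orders 5 and 7, and no proper subgroup has order divisible by 35. This completes (A).

For (B), the two characters of degree 45 of $M_{22}$ are $\Aut(S)$-invariant, hence rigid. The other groups with $\Out(S)\ne1$ are
\[M_{12},\ J_2,\ J_3,\ HS,\ McL,\ He,\ Suz,\ ON,\ Fi_{22},\ Fi_{24}',\ HN,\ Ti.\]
For these, \cite{Ko}, Table 1, gives invariant non-QSI characters of the respective degrees 54, 36, 324, 3200, 4500, 1920, 248832, 26752, 1360800, 57477, 2985984 and 1728. Each degree is at least $2d(S)$, so Corollary \ref{critB} applies.

\section{Proof for the groups of Lie type}\label{lie}
Let $p$ be the defining characteristic. We begin with the smallest series.

\begin{lemma}
For $q\ge5$, all irreducible characters of $S=PSL_2(q)$ of degree $q-1$ are rigid.
\end{lemma}
\begin{proof}
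Let $U<S$ and $\varphi\in\Irr(U)$, and suppose that all constituents of $\varphi^S$ have degree $q-1$. Such characters have no trivial constituent on a Sylow $p$-subgroup $V$ of $S$. By Mackey's formula, $\varphi$ has no trivial constituent on $U\cap V$, for any $V$. In particular $U\cap V\ne1$. Distinct $V$ intersect trivially, so $U$ has $q+1$ Sylow $p$-subgroups.

By Dickson's list of subgroups, either $q=9$ and $U=A_5$, or $q$ is even and $U$ is dihedral of order $2(q+1)$. The first case is impossible, since every character of $A_5$ has a trivial constituent on $C_3$. In the second case $\varphi$ is the non-trivial linear character. The character table of $S$ shows that $\varphi^S$ then contains all $q/2$ characters of degree $q-1$. They do not form one orbit, as $q/2>\log_2q=|\Out(S)|$.
\end{proof}

There are at least $(q-3)/4$ such characters, which proves (C). For even $q$ there are $q/2\ge4$ of them. For odd $q$ there are, in addition, two characters of least degree $(q\pm1)/2$. This proves (A).

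For $q\ge8$ the Steinberg character is also rigid, so (B) holds. For $q=5,7$ we have $G=PGL_2(q)$. Besides the extensions of $\theta_S$, we use a character of degree $q$. It is non-zero on elements of orders $q-1$ and $q+1$, and no proper subgroup of $G$ has elements of both orders.

\medskip
From now on $S$ is not isomorphic to any $PSL_2(q)$. Write $S=L/Z$, where $L=\mathbf G^F$ with $\mathbf G$ simply connected, and $Z=Z(L)$. We refer to \cite{MT} for the structure of $L$, and to \cite{Ca}, Chapter 7, for the Deligne--Lusztig characters $R_{\mathbf T}(\theta)$.

\medskip\noindent\textbf{Proof of (B).}
The Steinberg character is $\Aut(S)$-invariant, and it is strongly primitive if we regard $PSp_4(3)$ as $PSU_4(2)$. By Corollary \ref{critB} it suffices to check $d(S)\le|S|_p/2$. If the $BN$-rank is at least 2, some maximal parabolic subgroup has index at most $|S|_p/2$. The remaining groups $PSU_3(q)$, ${}^2B_2(q)$ and ${}^2G_2(q)$ have characters of degrees $q^2-q$, $(q-1)\sqrt{q/2}$ and $q^2-q+1$ respectively.\qed

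\medskip
For (A) and (C) we use tori whose orders have primitive prime divisors, as in \cite{Ko} and \cite{LMT}. Thanks to Lemma \ref{cyc}, we do not need the lists of their maximal overgroups.

\begin{lemma}\label{dl}
Let $P\ne1$ be a cyclic Sylow $\ell$-subgroup of $S$, where $\ell$ is odd and divides the order of no proper parabolic subgroup of $L$.
\begin{enumerate}
\item Condition $(*)$ holds with $T=\mathbf T^F/Z$, for a maximal torus $\mathbf T$.
\item There is a sign $\epsilon$ such that for each $\theta\in\Irr(T)$ with $\theta_P\ne1$, some $\chi_\theta\in\Irr(S)$ has type $(\epsilon,\theta)$ and degree $|L:\mathbf T^F|_{p'}$.
\item If $\mathcal O$ is thin, then no non-empty sum of irreducible characters of this degree and of types $(\epsilon,\theta)$, $\theta\in\mathcal O$, is induced from a proper subgroup.
\end{enumerate}
\end{lemma}
\begin{proof}
As $\ell\nmid|Z|$, we may view $P$ as a subgroup of $L$. Let $1\ne y\in P$. If $y$ centralized a non-trivial $p$-element of $L$, it would lie in a proper parabolic subgroup, by the Borel--Tits theorem. So the connected reductive group $C_{\mathbf G}(y)$ is a maximal torus, necessarily $\mathbf T=C_{\mathbf G}(P)$. Using $\ell\nmid|Z|$ again, we get $C_S(y)=\mathbf T^F/Z$. This proves 1.

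A character $\theta$ with $\theta_P\ne1$ has trivial stabilizer in $W=N_L(\mathbf T)/\mathbf T^F$. So $\chi_\theta=\epsilon R_{\mathbf T}(\theta)$ is irreducible of the stated degree, where $\epsilon$ depends only on $\mathbf T$, and it is trivial on $Z$. The elements of $X$ lift to regular elements, so the character formula shows that $\chi_\theta$ has type $(\epsilon,\theta)$. This proves 2.

Suppose a sum as in 3 equals $\varphi^S$ for a character $\varphi$ of $U<S$. We may take $\varphi$ irreducible. By Lemma \ref{cyc}, $\ell$ divides $|U|$, and the number of summands divides $|T|$. So $\varphi^S(1)$ is prime to $p$, and $U$ contains a Sylow $p$-subgroup of $S$. By Tits' lemma (\cite{Se}, (1.6)), $U$ then lies in a proper parabolic subgroup. This contradicts the choice of $\ell$.
\end{proof}

Take $e$ from Table \ref{tori} in the appendix. Let $z$ be the largest divisor of $q^e-1$ that is coprime to $q^i-1$ for all $1\le i<e$. For the Suzuki and Ree groups, let $z$ instead be the torus order given in the table. By Zsigmondy's theorem, $z>1$ unless $(q,e)=(2,6)$. Assume $z>1$ for the moment.

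The order formulas show that $z$ is coprime to the orders of all proper parabolic subgroups. Moreover $S$ has a cyclic Hall subgroup $A$ of order $z$. So Lemma \ref{dl} applies to each Sylow subgroup $P\ne1$ of $A$. The group $T=C_S(A)$ is the same for all of them, and $|\mathbf T^F|$ and $|W|$ are listed in the table.

\medskip\noindent\textbf{Proof of (C).}
Let $E=N_{\Aut(S)}(A)$. This is also the normalizer of each $P$, so $\Aut(S)=SE$ by the Frattini argument, and $|E:T|=|W|\,|\Out(S)|$. Let $\theta\in\Irr(T)$ be faithful on $A$, and let $\mathcal O$ be its $E$-orbit. The $\Aut(S)$-conjugates of $\chi_\theta$ have types $(\epsilon,\theta')$ with $\theta'\in\mathcal O$. So $\chi_\theta$ is rigid as soon as $\mathcal O$ is thin for one prime $\ell\mid z$.

Suppose $\mathcal O$ is thin for no such $\ell$. Then the image of $E$ in $\Aut(A)=\prod_P\Aut(P)$ contains every factor. As $z$ is odd,
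\[\sqrt z\le|\Aut(A)|\le|W|\,|\Out(S)|\ll(\log|S|)^2 .\]
But $z\ge\Phi_e(q)/e$, where $\Phi_e$ is the cyclotomic polynomial, and $z>q$ for the Suzuki and Ree groups. So $z$ grows faster than any power of $\log|S|$, and this happens for only finitely many $S$.

For all other $S$ we obtain
\[\frac{|\mathbf T^F|}{|Z|\,|W|}\cdot\frac{|\Aut(A)|}{z}\]
rigid characters. Let $r$ be the rank of $\mathbf G$. Then $|Z|\,|W|\ll r^2\ll\log|S|$, and $z/|\Aut(A)|\ll\log z\ll\log|S|$. Finally $k(S)\le k(L)\le27.2\,q^r\ll|\mathbf T^F|$ by \cite{FG}, Theorem 1.1, with $q^{r/2}$ in place of $q^r$ for the Suzuki and Ree groups.\qed

\medskip\noindent\textbf{Proof of (A).}
Suppose that for some $\ell\mid z$ and some $\nu\in\Irr(B)$, the stabilizer $W_\nu$ is not transitive on the faithful characters $\mu$ of $P$. Then the characters $\mu\times\nu$ lie in at least two $W$-orbits, and these orbits are thin. So Lemma \ref{dl} gives two strongly primitive characters of degree prime to $p$. The Steinberg character is a third, unless $S=PSp_4(3)$, which is treated below.

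If there is no such pair $(\ell,\nu)$, then $|P|=\ell=|W|+1$ for each $\ell\mid z$, because $|W|$ divides $\ell-1$. So $z=|W|+1$ is prime, and $W$ centralizes $B$. This excludes the twisted groups: for the Suzuki and Ree groups $z$ is too large, and for the others $z\ge e+1>|W|+1$.

For the untwisted groups we get $z=e+1$. By Feit (\cite{Fe}, Theorem A) this forces
\[(q,e)\in\{(2,4),(2,10),(2,12),(2,18),(3,4),(3,6),(5,6)\}.\]
Moreover, some element of $W$ acts on $T$ as the $q$-th power map. So the exponent of $B$ divides $q-1$, and every prime divisor of $|\mathbf T^F|/z=|Z|\,|B|$ divides $q-1$. We compare this with Table \ref{tori} and add the groups with $z=1$. This leaves the following cases.
\begin{itemize}
\item $F_4(2)$ and $G_2(3)$. Lemma \ref{dl} applies with $(\ell,|W|)=(17,8)$ and $(13,6)$ respectively. As $|W|<\ell-1$, the first paragraph of the proof applies.

\item $PSL_4(3)$, $PSp_4(3)\cong PSU_4(2)$, $PSp_6(3)$ and $P\Omega_8^+(3)$. Each has at least two characters of least degree, namely 26, 5, 13 and 260 respectively. Use Theorem \ref{desc} and the Steinberg character (of degree 64 for $PSU_4(2)$).
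\end{itemize}
In the last four groups we have the Steinberg character and a character of least degree, so one more character is needed.
\begin{itemize}
\item $PSp_6(2)$, $P\Omega_8^+(2)$ and $P\Omega_7(3)$. Let $\chi$ have the second smallest non-trivial degree, namely 15, 35 and 91 respectively. By \cite{ATLAS}, the character of least degree (7, 28 and 78) does not occur in $(1_M)^S$ for any maximal subgroup $M$ of index at most $\chi(1)^2$. So $\chi$ is strongly primitive by Theorem \ref{desc}.

\item $PSL_6(2)$. Let $\theta$ be a character of order 21 of a Singer torus $\mathbf T^F\cong C_{63}$. Then $\chi=-R_{\mathbf T}(\theta)$ is irreducible of odd degree 9765, so it is non-zero on transvections. The values of $\theta$ on the generators of $C_{63}$ add up to 3, so those of $\chi$ add up to $-18$. Hence a subgroup from which a multiple of $\chi$ is induced contains a Singer cycle and a transvection. By Kantor \cite{Ka}, a proper subgroup containing a Singer cycle lies in $\Gamma L_3(4)$ or $\Gamma L_2(8)$. Neither of these contains a transvection of $\mathbb F_2^6$.\qed
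\end{itemize}

\medskip
By the classification, Proposition \ref{simple} now holds for all $S$. This completes the proofs of Theorems \ref{main} and \ref{chief}.

\appendix
\section{The tori used in Section \ref{lie}}
Table \ref{tori} lists the (twisted) Coxeter tori of the simply connected groups $L$; see \cite{MT}, Chapter 25, and \cite{Ca}, Chapter 3. Outside the Suzuki and Ree groups, $e$ is the largest integer for which $\Phi_e$ divides the order polynomial of $L$. It divides this polynomial exactly once, and $A$ lies in a cyclic subgroup of order $\Phi_e(q)$.

\begin{table}[h]
\caption{Coxeter tori}\label{tori}
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|}
\hline
$S$&$e$&$|\mathbf T^F|$&$|W|$\\
\hline
$PSL_n(q)$, $n\ge3$&$n$&$(q^n-1)/(q-1)$&$n$\\
$PSp_{2n}(q)$, $P\Omega_{2n+1}(q)$&$2n$&$q^n+1$&$2n$\\
$P\Omega_{2n}^+(q)$&$2n-2$&$(q^{n-1}+1)(q+1)$&$2n-2$\\
$G_2(q)$&6&$\Phi_6(q)$&6\\
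$F_4(q)$&12&$\Phi_{12}(q)$&12\\
$E_6(q)$&12&$\Phi_3(q)\Phi_{12}(q)$&12\\
$E_7(q)$&18&$\Phi_2(q)\Phi_{18}(q)$&18\\
$E_8(q)$&30&$\Phi_{30}(q)$&30\\
\hline
$PSU_n(q)$, $n$ odd&$2n$&$(q^n+1)/(q+1)$&$n$\\
$PSU_n(q)$, $n$ even&$2n-2$&$q^{n-1}+1$&$n-1$\\
$P\Omega_{2n}^-(q)$&$2n$&$q^n+1$&$n$\\
${}^3D_4(q)$&12&$\Phi_{12}(q)$&4\\
${}^2E_6(q)$&18&$\Phi_{18}(q)$&9\\
${}^2B_2(q)$&--&$q+\sqrt{2q}+1$&4\\
${}^2G_2(q)$&--&$q+\sqrt{3q}+1$&6\\
${}^2F_4(q)$&--&$q^2+\sqrt{2q^3}+q+\sqrt{2q}+1$&12\\
\hline
\end{tabular}
\end{table}

\begin{thebibliography}{99}
\bibitem{BMT} \textbf{B. Baumeister, A. Mar\'oti, H.P. Tong-Viet} \textit{Finite groups have more conjugacy classes}\\ Forum Math. 29 (2017), 259--275; arXiv:1503.04046.
\bibitem{BCLP} \textbf{M. Bianchi, D. Chillag, M.L. Lewis, E. Pacifici} \textit{Character degree graphs that are complete graphs}\\ Proc. Amer. Math. Soc. 135 (2007), 671--676.
\bibitem{Cam} \textbf{P.J. Cameron} \textit{Finite permutation groups and finite simple groups}\\ Bull. London Math. Soc. 13 (1981), 1--22.
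\bibitem{Ca} \textbf{R.W. Carter} \textit{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}\\ Wiley, 1985.
\bibitem{ATLAS} \textbf{J.H. Conway, R.T. Curtis, S.P. Norton, R.A. Parker, R.A. Wilson} \textit{Atlas of Finite Groups}\\ Oxford University Press, 1985.
\bibitem{Da} \textbf{E.C. Dade} \textit{Blocks with cyclic defect groups}\\ Ann. of Math. 84 (1966), 20--48.
\bibitem{DLP} \textbf{H. Dietrich, M. Lee, T. Popiel} \textit{The maximal subgroups of the Monster}\\ Adv. Math. 469 (2025).
\bibitem{Fe} \textbf{W. Feit} \textit{On large Zsigmondy primes}\\ Proc. Amer. Math. Soc. 102 (1988), 29--36.
\bibitem{FG} \textbf{J. Fulman, R. Guralnick} \textit{Bounds on the number and sizes of conjugacy classes in finite Chevalley groups with applications to derangements}\\ Trans. Amer. Math. Soc. 364 (2012), 3023--3070.
\bibitem{Is} \textbf{I.M. Isaacs} \textit{Character Theory of Finite Groups}\\ Academic Press, 1976.
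\bibitem{Ka} \textbf{W.M. Kantor} \textit{Linear groups containing a Singer cycle}\\ J. Algebra 62 (1980), 232--234.
\bibitem{Ko} \textbf{J. K\"onig} \textit{Solvability of generalized monomial groups}\\ J. Group Theory 13 (2010); arXiv:0901.3441.
\bibitem{LMT} \textbf{T. Le, J. Moori, H.P. Tong-Viet} \textit{On a generalization of $M$-group}\\ J. Algebra 374 (2013), 27--41; arXiv:1206.5067.
\bibitem{MT} \textbf{G. Malle, D. Testerman} \textit{Linear Algebraic Groups and Finite Groups of Lie Type}\\ Cambridge University Press, 2011.
\bibitem{QY} \textbf{G. Qian, Y. Yang} \textit{Nonsolvable groups with few primitive character degrees}\\ J. Group Theory 21 (2018).
\bibitem{Se} \textbf{G.M. Seitz} \textit{Flag-transitive subgroups of Chevalley groups}\\ Ann. of Math. 97 (1973), 27--56.
\bibitem{Wi} \textbf{R.A. Wilson} \textit{The Finite Simple Groups}\\ Springer, 2009.
\end{thebibliography}
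\end{document}
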